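# A short variational proof of Marton's transportation inequality for dependent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marton proved that a probability measure on $\mathbb R^n$ satisfies Talagrand's quadratic transportation inequality if its conditional laws on a family of patches satisfy it and are contractive. We give a one-page proof of the full theorem. We minimize entropy plus squared Wasserstein distance, and then resample one patch. The proof gives an explicit constant and improves the dependence on the covering numbers. A separate refinement removes that dependence altogether.

## 1. Results and previous work

For probability measures on a Euclidean space, $D(p\|q)$ denotes relative entropy, and
$$W(p,q)=\inf\{\|Y-X\|:\ Y\sim p,\ X\sim q\}\in[0,\infty],\qquad \|U\|=(\mathbb E|U|^2)^{1/2}.$$

Let $\mathcal I$ be a finite family of subsets of $\{1,\dots,n\}$, called *patches*, with repetitions allowed. Site $i$ lies in $m_i$ patches, where $1\le t\le m_i\le v$. Write $x_I=(x_i)_{i\in I}$ and $\bar x_I=(x_i)_{i\notin I}$.

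Let $q$ be a probability measure on $\mathbb R^n$, and let $Q_I(\cdot|\bar x_I)$ be a regular conditional law of $x_I$ given $\bar x_I$ under $q$. Marton's hypotheses, with $\rho>0$ and $0<\delta\le1$, are the following.

**(T)** For all $I\in\mathcal I$, all $x$, and all probability measures $\mu$ on $\mathbb R^I$,
$$W^2\big(\mu,Q_I(\cdot|\bar x_I)\big)\le \frac2\rho\,D\big(\mu\,\|\,Q_I(\cdot|\bar x_I)\big).$$

**(C)** For all $x,z\in\mathbb R^n$,
$$\sum_{I\in\mathcal I}W^2\big(Q_I(\cdot|\bar z_I),Q_I(\cdot|\bar x_I)\big)\le t(1-\delta)|z-x|^2 .$$

Marton's theorem [11, Theorem 1] assumes (T), (C) and continuity of the conditional densities. It states that, for every $p$,
$$W(p,q)\le C\sqrt{\frac vt\cdot\frac1\delta\cdot\frac2\rho\,D(p\|q)},\tag{1}$$
where $C$ is a numerical constant. We prove the following, with no assumption on densities, continuity or moments.

**Theorem 1.** *Under (T) and (C), every probability measure $p$ on $\mathbb R^n$ satisfies*
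$$W^2(p,q)\le \frac{16}{\delta}\sqrt{\frac vt}\cdot\frac2\rho\,D(p\|q).$$
*In particular, (1) holds with $C=4$.*

The proof is in Section 2. Section 3, which is not needed for Marton's theorem, refines the argument to remove $v/t$.

**Theorem 2.** *Under the same hypotheses,*
$$W^2(p,q)\le \frac{12}{\delta}\cdot\frac2\rho\,D(p\|q).$$
*The number $12$ cannot be replaced by any number smaller than $2$.*

### Previous work

The only earlier proof of the general theorem that I know is Marton's [11]. It must be read with the correction [12], which repairs an error affecting the factor in front of the square root of the entropy. Theorem 1 gives (1) as originally stated.

Marton runs the random-scan Gibbs sampler and builds a second process with the same marginals from optimal couplings. She bounds its displacement by counting the visits to each site and telescoping the entropy. She then proves that the sampler contracts, sums over blocks of time, and optimizes the block length.

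Related criteria have different hypotheses or conclusions. Wu [16] obtains a transportation inequality for $W_1$. Otto and Reznikoff [14] and Marton [13] obtain logarithmic Sobolev inequalities, but assume them for the conditional laws, together with bounds on mixed second derivatives. Guillin, Liu, Nectoux and Wu [9] tensorize a transport-information inequality, which is again a stronger local assumption than (T).

### What is new

The proof below has no Markov chain, counting estimate or iteration. Given $p$, choose $r$ to minimize $W^2(p,r)$ plus a suitable multiple of $D(r\|q)$. Minimality and (T) force the conditional laws of $r$ to be close to those of $q$. Condition (C) then gives $W(r,q)\le W(p,r)$. Finally, $W(p,r)$ is controlled by $D(p\|q)$, because $p$ is itself a competitor.

To my knowledge, this argument and the improved bounds are new. The ingredients have the following sources.

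- The minimization is one step of the Jordan–Kinderlehrer–Otto scheme [10]. Fontbona, Gozlan and Jabir [5] prove transport inequalities by minimizing a different functional.
- Part (a) of the lemma below is the elementary one-update estimate also used in [11].
- Part (b) and Step 2 are the coupling argument of Dobrushin and Shlosman [2, 3]. For single-site $W_2$ versions, see the proof of [9, Theorem 2.12] and the work of Gao and Wu described in [7].
- Step 1 is a coupling analogue of an observation of Gozlan, Roberto and Samson [8]: Talagrand's inequality implies a logarithmic Sobolev inequality for semiconvex functions.

None of these results is assumed.

## 2. Proof of Theorem 1

We use only the following textbook facts.

- $W$ satisfies the triangle inequality and is weakly lower semicontinuous. Optimal couplings exist and can be chosen measurably in the marginals. Two couplings with a common marginal can be glued along it. See [15, Chapters 1, 4, 6 and Corollary 5.22].
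- $D(\cdot\|q)$ has weakly compact sublevel sets. It obeys the chain rule: the relative entropy of a joint law is that of a marginal plus the mean relative entropy of the conditional laws. See [4, Lemma 1.4.3 and Theorem C.3.1].

Put
$$H(r)=\frac2\rho D(r\|q),\qquad \kappa=\sqrt{1-\delta},$$
and note that
$$1+\frac2{1-\kappa}=\frac{4-(1-\kappa)^2}{\delta}<\frac4\delta.\tag{2}$$

For a probability measure $r$ with $H(r)<\infty$, let $r_I(\cdot|\bar z_I)$ be its conditional laws, and set
$$a_I=\big\|W\big(r_I(\cdot|\bar Z_I),\,Q_I(\cdot|\bar Z_I)\big)\big\|,\qquad Z\sim r.$$
Let $r^I$ be the measure that has the same marginal as $r$ off $I$ and has conditional law $Q_I$ on $I$.

**Lemma (resampling one patch).**

*(a) We have $a_I^2\le H(r)-H(r^I)$. There is a coupling $(Z,Z')$ of $r$ and $r^I$ with $\bar Z'_I=\bar Z_I$ and $\|Z_I-Z'_I\|=a_I$.*

*(b) Let $(Z,X)$ be a coupling of $r$ and $q$ with $\|Z-X\|<\infty$. Put $e_I=\|W(Q_I(\cdot|\bar Z_I),Q_I(\cdot|\bar X_I))\|$. Then*
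$$\sum_I e_I^2\le t\kappa^2\|Z-X\|^2.$$
*For each $I$ there is a coupling $(Z',X')$ of $r$ and $q$ that agrees with $(Z,X)$ off $I$ and satisfies $\|Z'_I-X'_I\|\le a_I+e_I$.*

*Proof.* (a) By the chain rule and (T),
$$H(r)-H(r^I)=\frac2\rho\,\mathbb E\,D\big(r_I(\cdot|\bar Z_I)\,\|\,Q_I(\cdot|\bar Z_I)\big)\ge a_I^2.$$
For the coupling, given $\bar Z_I$, couple these two conditional laws optimally.

(b) The first claim is the expectation of (C). For the second, given $(\bar Z_I,\bar X_I)$, draw $(Z'_I,X'_I)$ from an optimal coupling of $r_I(\cdot|\bar Z_I)$ and $Q_I(\cdot|\bar X_I)$. Keep the other coordinates. Then $Z'\sim r$ and $X'\sim q$. The bound follows from the triangle inequality through $Q_I(\cdot|\bar Z_I)$ and Minkowski's inequality. ∎

**Proof of Theorem 1.** We may assume $H(p)<\infty$. Until Step 4, assume also that $W(p,q)<\infty$. Let $r$ minimize
$$W^2(p,r)+K\,H(r),\qquad\text{where}\quad K=1+\frac{2}{1-\kappa}\sqrt{\frac vt}.$$
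A minimizer exists, since the functional is lower semicontinuous and may be restricted to the compact set $\{H\le H(p)\}$. Comparison with the competitor $p$ gives
$$W^2(p,r)\le K\,H(p).\tag{3}$$
In particular, $W(r,q)<\infty$.

*Step 1: the conditional laws of $r$ are close to those of $q$.* Let $(Y,Z)$ be an optimal coupling of $p$ and $r$, and put $b_I=\|Y_I-Z_I\|$. Glue it to the coupling $(Z,Z')$ of Lemma (a). Replacing $Z$ by $Z'$ changes only the coordinates in $I$, so
$$W^2(p,r^I)-W^2(p,r)\le (b_I+a_I)^2-b_I^2.$$
By minimality of $r$, the left side is at least $K(H(r)-H(r^I))\ge Ka_I^2$. Hence $(K-1)a_I\le 2b_I$. Since $\sum_I b_I^2\le v\,W^2(p,r)$, our choice of $K$ gives
$$\Big(\sum_I a_I^2\Big)^{1/2}\le(1-\kappa)\sqrt t\;W(p,r).\tag{4}$$

*Step 2: $r$ is close to $q$.* Let $(Z,X)$ be an optimal coupling of $r$ and $q$. The coupling in Lemma (b) has the same cost off $I$, and its total cost cannot be smaller. Therefore $\|Z_I-X_I\|\le a_I+e_I$ for every $I$. Every site is covered at least $t$ times, so (4) and Lemma (b) give
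$$\sqrt t\;W(r,q)\le\Big(\sum_I\|Z_I-X_I\|^2\Big)^{1/2}\le(1-\kappa)\sqrt t\;W(p,r)+\kappa\sqrt t\;W(r,q).$$
Thus $W(r,q)\le W(p,r)$.

*Step 3: conclusion.* By the triangle inequality, (3) and (2),
$$W^2(p,q)\le4\,W^2(p,r)\le4K\,H(p)\le\frac{16}\delta\sqrt{\frac vt}\;H(p).$$

*Step 4: removing the assumption $W(p,q)<\infty$.* Let $g=dp/dq$ and $A_k=\{|x|\le k\}$. For large $k$, put $\theta_k=q(A_k)/p(A_k)$, and let $p_k$ have $q$-density $\theta_k g$ on $A_k$ and $1$ elsewhere. The probability measures $p_k$ and $q$ agree outside $A_k$, so $W(p_k,q)\le2k$ and Step 3 applies to $p_k$. As $\theta_k\to1$, we have $p_k\to p$ in total variation, and
$$D(p_k\|q)=\theta_k\int_{A_k}g\log g\,dq+q(A_k)\log\theta_k\longrightarrow D(p\|q).$$
Lower semicontinuity of $W$ finishes the proof. ∎

This completes the proof of Marton's theorem.

## 3. A complement: removing the covering ratio

The ratio $v/t$ arose because the displacements from $p$ to $r$ and from $r$ to $q$ may be carried by different sites. To avoid this, we replace the first displacement by a free vector $b\in\mathbb R_+^n$ and optimize over it too.

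**Proof of Theorem 2.** Theorem 1, applied to $q$ conditioned on a large ball, shows that $q$ has a finite second moment. We may assume $H(p)<\infty$. We may also assume $p\le Mq$ for some finite $M$. Indeed, the measures obtained by conditioning $p$ on $\{dp/dq\le k\}$ converge to $p$ in total variation, and their entropies converge to that of $p$.

Let $\mathcal P$ be the set of probability measures $r\le Mq$. It is weakly compact with uniformly integrable second moments, hence compact for $W$ [15, Theorem 6.9]. The entropy $H$ is finite on $\mathcal P$. If $r\in\mathcal P$, then $r^I\in\mathcal P$, because $dr^I/dq$ is a conditional expectation of $dr/dq$.

For random vectors $Z,X$, put $d(Z,X)=(\|Z_i-X_i\|)_{i\le n}$. This vector obeys the triangle inequality coordinatewise. For $r\in\mathcal P$ and $b\in\mathbb R_+^n$, define
$$f(r,b)=\min_{Z\sim r,\;X\sim q}|b+d(Z,X)|.$$
The minimum is attained, because the couplings form a weakly compact set on which each coordinate of $d$ is lower semicontinuous. Clearly $f(r,0)=W(r,q)$, and gluing gives
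$$|f(r,b)-f(r',b')|\le W(r,r')+|b-b'|.$$

Set $B=4/\delta$ and
$$\Psi(r,b)=f(r,b)^2-B|b|^2-3B\,H(r).$$
The function $\Psi$ is upper semicontinuous and tends to $-\infty$ as $|b|\to\infty$, uniformly on $\mathcal P$. So it has a maximizer $(r,b)$. It suffices to show $\Psi(r,b)\le0$, since the desired inequality is $\Psi(p,0)\le0$. We use the norm
$$|u|_m^2=\sum_i m_iu_i^2=\sum_I|u_I|^2.$$

*Varying $r$.* Take $(Z,Z')$ from Lemma (a), and put $\alpha=d(Z,Z')$. This vector is supported on $I$ and has length $a_I$. Gluing $(Z,Z')$ to any coupling of $r^I$ and $q$ shows that $f(r,b)\le f(r^I,b+\alpha)$. Hence $\Psi(r^I,b+\alpha)\le\Psi(r,b)$ implies
$$3a_I^2\le3\big(H(r)-H(r^I)\big)\le|b+\alpha|^2-|b|^2\le2|b_I|a_I+a_I^2.$$
Thus
$$a_I\le|b_I|\qquad\text{for every }I.\tag{5}$$

*Varying $b$.* By (2), we can fix $s\in(0,1/v]$ so small that
$$L:=(B-1)(1-sv/2)>\frac2{1-\kappa}.$$
Put $b'_i=(1-sm_i)b_i$, so that $0\le b'_i\le b_i$. Let $(Z,X)$ attain $f(r,b')$, and put $c=d(Z,X)$. Since $\Psi(r,b')\le\Psi(r,b)$ and $f(r,b)\le|b+c|$,
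$$|b'+c|^2-B|b'|^2\le|b+c|^2-B|b|^2.$$
Expanding the squares gives the middle inequality in
$$2sL|b|_m^2\le(B-1)\big(|b|^2-|b'|^2\big)\le2s\sum_i m_ib_ic_i\le2s\,|b|_m|c|_m.$$
Therefore
$$L|b|_m\le|c|_m.\tag{6}$$

*Varying the coupling.* Fix $I$. Apply Lemma (b) to $(Z,X)$, and put $c'=d(Z',X')$. Then $c'=c$ off $I$ and $|c'_I|\le a_I+e_I$. By minimality of $(Z,X)$ and (5),
$$|c_I|\le|b'_I+c_I|\le|b'_I+c'_I|\le2|b_I|+e_I.$$
Also $\sum_Ie_I^2\le t\kappa^2|c|^2\le\kappa^2|c|_m^2$. Taking $\ell^2$ norms over $I$ and using (6), we get
$$|c|_m\le2|b|_m+\kappa|c|_m\le\Big(\frac2L+\kappa\Big)|c|_m.$$
Since $2/L+\kappa<1$, this forces $c=0$, and then $b=0$ by (6). Hence $f(r,b)=0$ and $\Psi(r,b)\le0$, as required.

*The lower bound.* Take $n=2$, the two singleton patches, and
$$q(dx)\propto\exp\Big(-\frac\rho2\,(x_1^2+x_2^2-2\kappa x_1x_2)\Big)\,dx.$$
The conditional laws are $N(\kappa x_2,1/\rho)$ and $N(\kappa x_1,1/\rho)$. So (C) holds with $t=1$, and (T) is Talagrand's Gaussian inequality [1]. If $p$ is the translate of $q$ by $(1,1)$, then $W^2(p,q)=2$ and $H(p)=2(1-\kappa)$. Thus
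$$\delta\,W^2(p,q)/H(p)=1+\kappa,$$
which tends to $2$ as $\delta\to0$. ∎

Marton's Theorem 2 and Corollary 1 in [11] are proved by checking (T) and (C), so they inherit these constants. By her standard argument [6, 11], Theorem 2 also gives, for all Borel sets $A,A'$ of positive measure,
$$\operatorname{dist}(A,A')\le\sqrt{\frac{24}{\rho\delta}}\left(\sqrt{\log\frac1{q(A)}}+\sqrt{\log\frac1{q(A')}}\right).$$
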